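# Strict resolutions of DG-modules and Minamoto's flat conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minamoto showed that the projective dimension of a DG-module over a connective DG-algebra is computed by certain towers of exact triangles. We determine exactly which degrees and lengths these towers can have. We then show that, after one explicit quasi-isomorphic change of the algebra, they can be replaced by actual DG-modules generated in the same degrees, in both the projective and the flat case. In particular, Minamoto's conjectural description of flat DG-modules is true for a suitable model of every connective DG-algebra. For a fixed model the conjecture is false, and we give two sharp bounds for its failure.

## 1. Introduction

### Notation

We grade homologically, so $X_i=X^{-i}$. Throughout, $R$ is a DG-algebra over a commutative ring $\mathbf k$ with $R_i=0$ for $i<0$. Every connective DG-algebra is quasi-isomorphic to one of this form. Put
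$$A=R_0,\qquad I=\partial R_1,\qquad B=H_0R=A/I.$$
Modules are right modules unless stated otherwise. Let $D_{\ge n}\subset D(R)$ consist of the objects with no homology below degree $n$, and let $D_+=\bigcup_n D_{\ge n}$. For $0\ne M\in D_+$, let $\inf M$ be the lowest degree of its homology. This is $-\sup M$ in the notation of [M]. We call $M$ *normalized* if $\inf M=0$.

Let $\mathcal P=\operatorname{Add}R$. Let $\mathcal F$ consist of $0$ and the normalized objects of flat dimension zero. For $M\in D_+$ put
$$\Sigma_{\mathcal P}(M)=\{i:\operatorname{Ext}^i_R(M,N)\ne0\text{ for some right $B$-module }N\},$$
$$\Sigma_{\mathcal F}(M)=\{i:\operatorname{Tor}_i^R(M,N)\ne0\text{ for some left $B$-module }N\}.$$
For normalized $M$, the suprema of these sets are Yekutieli's dimensions $\operatorname{pd}M$ and $\operatorname{fd}M$. As usual, $\mathcal Y*\mathcal Z$ is the class of objects $X$ admitting an exact triangle $Y\to X\to Z\to$ with $Y\in\mathcal Y$ and $Z\in\mathcal Z$.

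Let $\mathcal X$ be $\mathcal P$ or $\mathcal F$. An *$\mathcal X$-resolution* of $M=M^0$ is a sequence of triangles
$$X_i[s_i]\longrightarrow M^i\longrightarrow M^{i+1}\longrightarrow,\qquad X_i\in\mathcal X,\quad s_i=\inf M^i,$$
in which the first map is surjective on $H_{s_i}$. It stops, and has *length* $e$, if $M^{e+1}=0$. Its *shape* is the set $\{s_0<s_1<\cdots\}$. Up to shifts, these are Minamoto's sppj resolutions when $\mathcal X=\mathcal P$ and his spft resolutions when $\mathcal X=\mathcal F$. In his notation, $s_i=i-\sup P_i$.

### Previously known results

Minamoto's main theorem [M, Theorems 1.1 and 2.22] says that the following are equivalent for normalized $M$:

- $\operatorname{pd}M\le d$;
- $\Sigma_{\mathcal P}(M)\subset[0,d]$;
- $M$ has an sppj resolution with shape in $[0,d]$;
- $M\in\mathcal P*\mathcal P[1]*\cdots*\mathcal P[d]$.

He notes that the length of such a resolution is not determined by $M$. He also proves injective and flat versions. The projective and injective building blocks have explicit descriptions, but the description of the flat ones is left open.

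**Conjecture** ([M, Conjecture 4.15]). *Let $\mathcal F'\subset\mathcal F$ consist of the objects isomorphic to $L\otimes_AR$ for a flat $A$-module $L$. Then $\mathcal F'=\mathcal F$.*

The closest other results I know are the following.

- Bird, Shaul, Sridhar and Williamson [BSSW, §1] compute $\operatorname{pd}$ and $\operatorname{fd}$ by reduction to $B$. Tomonaga [T] gives a version of Minamoto's criterion for DG-categories.
- Bondarko [Bo] detects objects that avoid an interval of weights in a weight structure. This gives another route to (a)⇔(b) in Theorem A(1), and I do not claim that equivalence as new.
- Wall's cell-attaching argument [W] gives a semi-free resolution with basis in degrees $[0,d]$ when $\operatorname{pd}M\le d$ and $d\ge1$.
- Lurie [Lu, Theorem 7.2.2.15] describes $\mathcal F$ by filtered *homotopy* colimits of finite free modules. Christensen–Holm [CH] and Bak [Ba] describe semi-flat complexes and DG-modules as filtered colimits of finite semi-free ones.

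None of these results decides the conjecture, and I know of no earlier solution.

### New results

A *strict projective* (respectively *strict flat*) *resolution of $M$ over $R$ with degrees in $S\subset\mathbb N$* is a DG-module $G$, isomorphic to $M$ in $D(R)$, whose underlying graded module is
$$\bigoplus_{s\in S}(L_s\otimes_AR)[s],$$
with each $L_s$ a projective (respectively flat) $A$-module. Over an ordinary ring, this is a complex of projective or flat modules concentrated in the degrees $S$.

Call a bounded below set $S\subset\mathbb Z$ *$\Sigma$-admissible* if $\Sigma\subset S$ and every $s\in S$ with $s-1\notin S$ belongs to $\Sigma$. Finally, put
$$p(B)=\sup\{\operatorname{pd}_BN: N\text{ is a flat right $B$-module}\}.$$

**Theorem A.** *There is an explicit quasi-isomorphism of nonnegatively graded DG-algebras $R\to\widetilde R$ with the following properties. Identify $D(R)$ with $D(\widetilde R)$, let $M$ be normalized, and let $S\subset\mathbb N$.*

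1. *The following are equivalent:*
   - *(a) $\Sigma_{\mathcal P}(M)\subset S$;*
   - *(b) $M$ has an sppj resolution with shape in $S$;*
   - *(c) $M$ has a strict projective resolution over $\widetilde R$ with degrees in $S$.*

   *The shapes of sppj resolutions of $M$ are exactly the $\Sigma_{\mathcal P}(M)$-admissible sets. If $\operatorname{pd}M=d<\infty$, the lengths of those ending in degree $d$ are exactly the integers from $|\Sigma_{\mathcal P}(M)|-1$ to $d$.*

2. *$M$ has an spft resolution with shape in $S$ if and only if it has a strict flat resolution over $\widetilde R$ with degrees in $S$. For $S=[0,d]$, both conditions are equivalent to $\operatorname{fd}M\le d$. In particular, the conjecture is true for $\widetilde R$.*

3. *The flat analogue of (1) holds for all $M$ and $S$ if and only if $p(B)\le2$.*

The change of algebra is needed even in (1). The Koszul algebra on $x^2-x$ over $k[x]$, with $k$ a field, is quasi-isomorphic to $k\times k$. Its projective module $k\times0$ is not induced from a projective $k[x]$-module.

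The algebra $\widetilde R$ is large and noncommutative, so we also study a fixed $R$. For normalized $M$, let $\operatorname{fd}'M$ be the least $d$ such that
$$M\in\mathcal F'*\mathcal F'[1]*\cdots*\mathcal F'[d],$$
or $\infty$ if there is none. Let $\delta(R)$ be the supremum of $\operatorname{fd}'M-\operatorname{fd}M$ over normalized $M$ of finite flat dimension. By (2.1) below, the conjecture holds for $R$ exactly when $\delta(R)=0$.

**Theorem B.**

1. *If $A$ is left noetherian and every $H_iR$ is a finitely generated left $A$-module, then $\delta(R)\le\lfloor p(B)/2\rfloor$.*
2. *For any ring $B$, let $R=B[\varepsilon]/(\varepsilon^2)$, with $|\varepsilon|=1$ and zero differential. Then $\delta(R)\ge\lfloor p(B)/2\rfloor$. Thus (1) is sharp for every left noetherian $B$.*
3. *If $|B|\le\aleph_n$ with $n\in\mathbb N$, then $\delta(R)\le n$.*
4. *For every $n$, equality holds in (3) for some $R$ quasi-isomorphic to a polynomial ring over a field.*

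Two classical facts make these results concrete. First, $p(B)\le\dim B$ for commutative noetherian $B$ ([J, Proposition 6] and [RG, II.3.2.6]). Second, if $k$ is a field of cardinality $\aleph_c$ and $r\ge1$, Osofsky's theorem [O] gives
$$\operatorname{pd}_{k[x_1,\dots,x_r]}k(x_1,\dots,x_r)=\min(r,c+1).\tag{1.1}$$
This number equals $p(k[x_1,\dots,x_r])$, because $p(B)\le n+1$ whenever $|B|\le\aleph_n$ (see §7). We obtain the following.

**Corollary C.**

1. *The conjecture is false for $\mathbb C[x,y][\varepsilon]/(\varepsilon^2)$.*
2. *It is true whenever $H_0R$ is countable.*
3. *For commutative $R$ as in Theorem B(1), we have $\delta(R)\le\lfloor(\dim B)/2\rfloor$, and this is sharp in every finite dimension. In particular, the conjecture holds for such $R$ when $\dim B\le1$.*
4. *For $R=\mathbb C[x,y,z]$, the flat analogue of Theorem A(1) is equivalent to the continuum hypothesis.*

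## 2. Preliminaries

Write $\overline M=M\otimes_R^{\mathbf L}B$. By adjunction, Ext and Tor of $M$ against $B$-modules can be computed from $\overline M$ over $B$. We use four standard facts.

**(F1)** If $M\in D_{\ge s}$, then $\overline M$ has no homology below degree $s$, and $H_s\overline M=H_sM$. Hence $\min\Sigma_{\mathcal X}(M)=\inf M$ for $M\ne0$. When $s=0$, the map $\overline M\to H_0M$ gives an injection and a surjection
$$\operatorname{Ext}^1_B(H_0M,N)\hookrightarrow\operatorname{Ext}^1_R(M,N),\qquad \operatorname{Tor}_1^R(M,N)\twoheadrightarrow\operatorname{Tor}_1^B(H_0M,N).$$

**(F2)** The functor $H_0:\mathcal P\to\operatorname{Proj}B$ is an equivalence, and $\operatorname{Hom}(P,Y)=\operatorname{Hom}_B(H_0P,H_0Y)$ for $P\in\mathcal P$. An object $M\in D_+$ lies in $\mathcal P$ if and only if $\Sigma_{\mathcal P}(M)\subset\{0\}$. If $\Sigma_{\mathcal P}(M)\subset(-\infty,d]$, then $\operatorname{Hom}(M,D_{\ge d+1})=0$. See [M, Lemma 2.8 and Theorem 2.22].

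**(F3)** For $F\in D_+$, the following are equivalent: $F\in\mathcal F$; $\Sigma_{\mathcal F}(F)\subset\{0\}$; $\overline F$ is a flat module in degree zero. In that case the product map
$$H_0F\otimes_BH_iY\longrightarrow H_i(F\otimes_R^{\mathbf L}Y)$$
is bijective for every left DG-module $Y$. In particular, $H_0$ detects isomorphisms in $\mathcal F$. See [M, Lemma 4.6] and [Lu, Theorem 7.2.2.15].

**(F4)** If $\operatorname{Hom}(\mathcal Z,\mathcal Y[1])=0$, every object of $\mathcal Y*\mathcal Z$ has the form $Y\oplus Z$. Hence $\mathcal Y*\mathcal Z\subset\mathcal Z*\mathcal Y$.

A *cell module* is a DG-module whose underlying graded module is free on a basis of nonnegative degrees. It is semi-free, and it is the directed union of its DG-submodules spanned by finite subsets of the basis. Every object of $D_{\ge0}$ is isomorphic to a cell module $G$. Write $G^{\le j}$ for the DG-submodule spanned by the basis elements of degree at most $j$. For a complex $Q$, the symbols $Q_{\le j}$ and $Q_{\ge j}$ denote brutal truncations, while $\tau_{\ge j}$ denotes good truncation.

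If $G$ is normalized and $\operatorname{fd}G\le d$, then $G/G^{\le d-1}\in\mathcal F[d]$ by (F3). The lower layers of $G$ are shifts of free modules. Consequently
$$\delta(R)=\sup\{\operatorname{fd}'F:0\ne F\in\mathcal F\}.\tag{2.1}$$

For a flat $A$-module $L$, or a bounded below complex of such modules, we write $L_R=L\otimes_AR$. This agrees with the derived tensor product.

## 3. The shapes of resolutions

**Proposition 3.1.** *Let $M$ be normalized. The shape of every $\mathcal X$-resolution of $M$ is $\Sigma_{\mathcal X}(M)$-admissible. Every admissible set occurs if $\mathcal X=\mathcal P$, or if $\mathcal X=\mathcal F$ and $p(B)\le2$.*

*Proof.* Write $\Sigma=\Sigma_{\mathcal X}$. A triangle $X\to Y\to Z\to$ gives $\Sigma(Y)\subset\Sigma(X)\cup\Sigma(Z)$. Also $\Sigma(X[1])=\Sigma(X)+1$.

Given a resolution of shape $S$, let $N^i$ be the fibre of $M\to M^i$. By the octahedral axiom, $\Sigma(N^i)\subset\{s_0,\dots,s_{i-1}\}$. Either $M^i$ is eventually zero or $\inf M^i\to\infty$. Hence $\Sigma(M)\subset S$. Moreover,
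$$s_i\in\Sigma(M^i)\subset\Sigma(M)\cup(\Sigma(N^i)+1).$$
So $S$ is admissible.

Conversely, let $S$ be admissible, so that $\min S=0$. We construct a triangle $X\to M\to M'\to$, with $X\in\mathcal X$ and $H_0X\to H_0M$ surjective, such that
$$1\in\Sigma(M')\iff1\in S.\tag{3.1}$$
The sets $\Sigma(M')$ and $\Sigma(M)$ then agree in degrees at least $2$, and $M'\in D_{\ge1}$. So (3.1) makes $S\setminus\{0\}$ admissible for $\Sigma(M')$. Shifting and repeating produces a resolution of shape $S$.

If $1\in S$, choose $X$ free and $H_0X\to H_0M$ surjective but not injective. Then $H_1M'\ne0$, so (3.1) holds.

If $1\notin S$, then $1\notin\Sigma(M)$. It suffices to make $H_0X\to H_0M$ bijective, since the long exact sequence of Ext or Tor then gives $1\notin\Sigma(M')$. For $\mathcal X=\mathcal P$, the module $H_0M$ is projective by (F1), and (F2) supplies $X\to M$.

For $\mathcal X=\mathcal F$, the module $H_0M$ is flat by (F1). Represent $M$ by a cell module $G$, and put $Q=G\otimes_RB$. Since $p(B)\le2$, the module $K=\ker(Q_1\to Q_0)$ is projective. Since $H_1Q=0$, the differential induces a surjection
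$$H_2(G/G^{\le1})=\operatorname{coker}(Q_3\to Q_2)\longrightarrow K.$$
Choose a section, and realize it by a map $P[2]\to G/G^{\le1}$ with $P\in\mathcal P$ and $H_0P=K$. Complete the composite $P[2]\to G^{\le1}[1]$ to a triangle
$$G^{\le1}\to X\to P[2]\to G^{\le1}[1].$$
There is a map $X\to G$ extending the inclusion of $G^{\le1}$, and it is bijective on $H_0$. After reduction to $B$, the connecting map $K\to H_1(Q_{\le1})=K$ is bijective. Thus $\overline X\cong H_0M$, so $X\in\mathcal F$. ∎

**Proposition 3.2.** *If $p(B)\ge3$, there is a normalized $M$ with $\Sigma_{\mathcal F}(M)\subset\{0,2\}$ which has no spft resolution with shape in $\{0,2\}$.*

*Proof.* Let $N$ be a flat $B$-module with $\operatorname{pd}N\ge3$, and let $Q$ be a free resolution of $N$. Lift $Q_1\to Q_0$ to a map of free $R$-modules, with mapping cone $G$. The long exact sequence shows that $H_1G\to Q_1$ has image $\ker(Q_1\to Q_0)$. We can therefore attach generators of degree $2$ along cycles lifting the images of a basis of $Q_2$. This gives a cell module $M$ with $\overline M=Q_{\le2}$. Since $N$ is flat, $\Sigma_{\mathcal F}(M)\subset\{0,2\}$.

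A resolution with shape in $\{0,2\}$ would begin with a map $X_0\to M$, where $X_0\in\mathcal F$, whose cone lies in $D_{\ge2}$. The composite $\overline{X_0}\to Q_{\le2}\to N$ would then be an isomorphism in $D(B)$. So $N$ would be a retract of $Q_{\le2}$, contradicting $\operatorname{pd}N\ge3$. ∎

## 4. Strict resolutions

The idea is to add contractible modules to $R$, so that factorizations up to homotopy become actual factorizations.

### The algebra $\widetilde R$

Let $V^0=\mathbf k$. For $n\ge1$, let $V^n$ be the complex $\mathbf k\xrightarrow{1}\mathbf k$ in degrees $n$ and $n-1$. Put
$$U_n=V^n\otimes_{\mathbf k}R,\qquad U=\bigoplus_{n\ge0}U_n,\qquad \widetilde R=\tau_{\ge0}\operatorname{End}_R(U).$$
The ring $\widetilde A=\widetilde R_0$ consists of the chain endomorphisms of $U$. Let $e_n\in\widetilde A$ be the projection onto $U_n$.

The rule $r(v\otimes x)=(-1)^{|r||v|}v\otimes rx$ makes $U$ a DG-bimodule. It therefore defines a homomorphism $R\to\operatorname{End}_R(U)$, whose image lies in $\widetilde R$. As a bimodule, $U$ is the direct sum of $R$ and a contractible bimodule. Hence the projection $\operatorname{End}_R(U)\to\operatorname{End}_R(U_0)=R$ is a homotopy equivalence of complexes. It is left inverse to our homomorphism, so $R\to\widetilde R$ is a quasi-isomorphism.

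Restriction is thus an equivalence $D(\widetilde R)\to D(R)$. It preserves homology, and it preserves Ext and Tor against $B$-modules.

For a DG $R$-module $X$, define
$$\Psi X=X\otimes_R\operatorname{Hom}_R(U,R),\qquad \Phi X=\tau_{\ge0}\Psi X,\qquad \Lambda X=Z_0\Psi X.$$
Here $\Psi X$ and $\Phi X$ are DG $\widetilde R$-modules, and $\Lambda X$ is an $\widetilde A$-module. All three functors commute with direct sums and filtered colimits. Over $R$, the module $\Psi X$ is the direct sum of $X$ and a contractible module. So $\Psi X$ represents $X$ in $D(\widetilde R)$.

**Lemma 4.1.** *Let $X$ be a cell module.*

1. *If $X\in\mathcal P$, then $X$ is a retract, as a DG-module, of a direct sum of modules $U_n$.*
2. *If $X\in\mathcal F$, then $X$ is a filtered colimit, as a DG-module, of finite direct sums of modules $U_n$.*

*Proof.* Let $Y$ be a cell module with basis $\{y\}$. Then $\operatorname{Cone}(1_Y)$ has basis $\{sy,\partial(sy)\}$, where $sy$ is the suspended copy of $y$. So it is a direct sum of modules $U_n$ with $n\ge1$, one for each $y$. A null-homotopic chain map out of $Y$ factors through $Y\to\operatorname{Cone}(1_Y)$. Therefore a chain map $Y\to X$ which factors up to homotopy through $R^{(\lambda)}$ factors exactly through
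$$R^{(\lambda)}\oplus\operatorname{Cone}(1_Y).$$
Applying this to $1_X$ proves (1).

For (2), let $\mathcal U$ be the category of finite direct sums of the $U_n$, with chain maps. Let $Y\subset X$ be a finite cell submodule, and put $Y^*=\operatorname{Hom}_R(Y,R)$. By (F3),
$$H_0\operatorname{Hom}_R(Y,X)=H_0(X\otimes_RY^*)=H_0X\otimes_BH_0(Y^*).$$
So the inclusion $Y\to X$ is homotopic to a finite sum of composites $Y\to R\to X$. By the first paragraph, it factors exactly as $Y\to W_Y\to X$ with $W_Y\in\mathcal U$.

We conclude by the usual Govorov–Lazard argument. The category $\mathcal U/X$ has finite coproducts. Each object $w:W\to X$ has image in some finite cell submodule $Y$. The resulting morphism $W\to Y\to W_Y$ over $X$ kills $\ker w$. In particular, it coequalizes any two parallel morphisms into $w$. Thus $\mathcal U/X$ is filtered, and the canonical map
$$\operatorname*{colim}_{(W\to X)\in\mathcal U/X}W\longrightarrow X$$
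is injective. It is surjective because the submodules $Y$ exhaust $X$. ∎

**Lemma 4.2.** *If $X$ is a cell module in $\mathcal F$, then $\Lambda X$ is flat over $\widetilde A$, and multiplication is an isomorphism of DG-modules*
$$\Lambda X\otimes_{\widetilde A}\widetilde R\longrightarrow\Phi X.$$
*If $X\in\mathcal P$, then $\Lambda X$ is projective.*

*Proof.* Since $U_n$ is finitely generated and graded free, $\Psi U_n=\operatorname{Hom}_R(U,U_n)$. Hence $\Phi U_n=e_n\widetilde R$ and $\Lambda U_n=e_n\widetilde A$. So for $X=U_n$ the map is an isomorphism and $\Lambda X$ is projective. Now pass to sums, retracts and filtered colimits using Lemma 4.1. ∎

### From towers to strict resolutions

An *$\mathcal X$-filtered model of $M$ with degrees in $S$* is a DG-module $G$, isomorphic to $M$ in $D(R)$, with an exhaustive filtration by DG-submodules
$$0=G^{-1}\subset G^0\subset G^1\subset\cdots,\qquad G^s/G^{s-1}=Y_s[s].$$
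We require each $Y_s$ to be a cell module in $\mathcal X$, with $Y_s=0$ for $s\notin S$.

**Proposition 4.3.** *For normalized $M$ and $S\subset\mathbb N$, the following are equivalent.*

- *(i) $M$ has an $\mathcal X$-resolution with shape in $S$.*
- *(ii) $M$ has an $\mathcal X$-filtered model with degrees in $S$.*
- *(iii) $M$ has a strict resolution over $\widetilde R$ with degrees in $S$, projective if $\mathcal X=\mathcal P$ and flat if $\mathcal X=\mathcal F$.*

*Proof.* (i)⇒(ii). Represent each term $X_i$ by a cell module. Starting from $G(0)=0$, we construct chain maps $G(i)\to M$ whose cones represent $M^i$.

Represent $X_i[s_i]\to M^i$ by a chain map into $\operatorname{Cone}(G(i)\to M)$. Its two components are a chain map $X_i[s_i-1]\to G(i)$ and a null-homotopy of its composite to $M$. Let $G(i+1)$ be the cone of the first component. The null-homotopy extends $G(i)\to M$ to $G(i+1)$, and the cone of this extension represents $M^{i+1}$.

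The objects $M^i$ eventually have zero homology in any given degree. Hence $\bigcup_iG(i)\to M$ is a quasi-isomorphism, and the union is the required model.

(ii)⇒(iii). The filtration splits as a filtration of graded modules, so $G=\bigoplus_sY_s[s]$. Its differential is the sum of the internal differentials and of $R$-linear maps
$$\partial_{ts}:Y_s[s]\longrightarrow Y_t[t]\qquad(t<s)$$
of degree $-1$. The equation $\partial^2=0$ shows that $\partial_{s-1,s}$ anticommutes with the internal differentials. Consider the graded $\widetilde R$-submodule
$$\widetilde G=\bigoplus_s(\Phi Y_s)[s]\ \subset\ \bigoplus_s(\Psi Y_s)[s]=\Psi G.$$
The map $\partial_{ts}\otimes1$ sends $(\Phi Y_s)_n$, where $n\ge0$, into $(\Psi Y_t)_{n+s-t-1}$. This degree is positive unless $n=0$ and $t=s-1$. In that case the map sends cycles to cycles. Hence $\widetilde G$ is a DG-submodule.

Each inclusion $\Phi Y_s\to\Psi Y_s$ is a quasi-isomorphism, because $Y_s\in D_{\ge0}$. By induction along the filtration and passage to the union, $\widetilde G\to\Psi G$ is a quasi-isomorphism. By Lemma 4.2, $\widetilde G$ is the required strict resolution.

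(iii)⇒(i). Work in $D(\widetilde R)$. Let $G$ be a strict resolution, and let $G^t$ be the sum of its terms with index at most $t$. For degree reasons, $G^t$ is a DG-submodule and
$$G^t/G^{t-1}=(L_t\otimes_{\widetilde A}\widetilde R)[t]\in\mathcal X[t],\qquad G/G^t\in D_{\ge t+1}.$$
Suppose we have reached $M^i=G/G^t\not\cong0$, starting with $t=-1$. Put $s=\inf M^i$, so $s>t$. The triangle
$$G^s/G^t\to M^i\to G/G^s\to$$
shows that $G^s/G^t\in D_{\ge s}$ and that $H_s(G^s/G^t)$ surjects onto $H_sM^i\ne0$. Also $\Sigma_{\mathcal X}(G^s/G^t)\subset S\cap(t,s]$. Therefore $s\in S$ and $G^s/G^t\in\mathcal X[s]$. So this triangle is the next step of a resolution. ∎

**Proof of Theorem A.** Propositions 3.1 and 4.3 give the equivalences and the description of shapes in (1), since $\Sigma_{\mathcal P}(M)$ is itself admissible.

An admissible set with maximum $d$ has between $|\Sigma_{\mathcal P}(M)|$ and $d+1$ elements. Every such cardinality occurs: start with $\Sigma_{\mathcal P}(M)$ and repeatedly add the least missing element of $[0,d]$. This gives the lengths.

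The first assertion of (2) is Proposition 4.3. If $\operatorname{fd}M\le d$ and $G$ is a cell model of $M$, then $G^{\le0}\subset\dots\subset G^{\le d-1}\subset G$ is an $\mathcal F$-filtered model with degrees in $[0,d]$. The converse follows from Proposition 3.1. The case $d=0$ is the conjecture for $\widetilde R$.

If $p(B)\le2$, the proof of (1) applies to $\mathcal F$. Otherwise Proposition 3.2 contradicts the flat version of (a)⇒(b). This proves (3). ∎

## 5. Lower bounds for a fixed algebra

**Proof of Theorem B(2).** Suppose $m\ge1$ and $2m\le p(B)$. Choose a flat $B$-module $N$ with $\operatorname{pd}N\ge2m$, and a free resolution $Q$ of $N$. Put
$$X=\bigoplus_{j=0}^m Q_{\ge2j}[-2j].$$
This is a free resolution of a flat module, since syzygies of flat modules are flat. The projections $Q_{\ge2j}\to Q_{\ge2j+2}$ define a chain map $\eta:X\to X[2]$, taken to be zero on the last summand.

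The map $\eta^m$ is nonzero in $D(B)$. Otherwise its component $Q\to Q_{\ge2m}$ would vanish. Then $N$ would be a retract of $Q_{\le 2m-1}$, contrary to its choice.

Define a cell module over $R=B[\varepsilon]/(\varepsilon^2)$ by $M=X\oplus X\varepsilon$, with
$$\partial x=\partial_Xx+(-1)^{|x|}\eta(x)\varepsilon,\qquad \partial(x\varepsilon)=(\partial_Xx)\varepsilon.$$
We have $\partial^2=0$ because $\eta$ commutes with $\partial_X$. Since $\overline M=X$, we have $M\in\mathcal F$.

The map $\theta=\eta\otimes1:M\to M[2]$ is an $R$-linear chain map. Its reduction is $\eta$, so $\theta^m\ne0$ in $D(R)$. However, $\theta$ is null-homotopic over $B$. Indeed, $\theta=\partial h+h\partial$, where
$$h(x)=0,\qquad h(x\varepsilon)=(-1)^{|x|}x.$$
By the adjunction between induction and restriction along $B\to R$, composition with $\theta$ kills every morphism from a shift of an object of $\mathcal F'$ to a shift of $M$.

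We now use the standard ghost argument. If $Z\in\mathcal F'[a_1]*\cdots*\mathcal F'[a_r]$, then $\theta^r$ kills every morphism $f$ from $Z$ to a shift of $M$. To see this, note that $\theta f$ vanishes on the first factor. It therefore factors through an extension of the remaining $r-1$ factors, and induction applies.

Taking $f=1_M$ shows that $M\notin\mathcal F'*\cdots*\mathcal F'[m-1]$. Thus $\operatorname{fd}'M\ge m$. ∎

**The examples for Theorem B(4).** Let $k$ be a field with $|k|=\aleph_n$. Put $A=k\langle x_0,\dots,x_n\rangle$ and $B=k[x_0,\dots,x_n]=A/I$. Let $R=A\oplus I[1]$, with differential the inclusion of $I$ and with $I[1]^2=0$. This DG-algebra is quasi-isomorphic to $B$.

The free algebra $A$ is hereditary, so $\mathcal F'\subset\mathcal P*\mathcal P[1]$. Hence $\operatorname{pd}M\le\operatorname{fd}'M+1$ for normalized $M$. The fraction field of $B$ lies in $\mathcal F$ and has projective dimension $n+1$ by (1.1). Therefore $\delta(R)\ge n$. Equality follows from Theorem B(3), proved in §7. ∎

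## 6. The noetherian upper bound

Assume the hypotheses of Theorem B(1), with $p(B)$ finite. Put $m=\lfloor p(B)/2\rfloor$ and $q=2m+1$. Since $p(B)\le q$, facts (F2) and (F3) give
$$\operatorname{Hom}(\mathcal F,D_{\ge q+1})=0.\tag{6.1}$$
By (2.1), it suffices to show that each $F\in\mathcal F$ lies in $\mathcal F'*\cdots*\mathcal F'[m]$. We coresolve $F$ by induced modules and lift the terms to $A$ two at a time.

### Step 1. Character modules

Write $W^+=\operatorname{Hom}_{\mathbb Z}(W,\mathbb Q/\mathbb Z)$. Over any ring,
$$\operatorname{Ext}^j(N,W^+)=\operatorname{Tor}_j(N,W)^+=0\qquad(N\text{ flat},\ j>0).\tag{6.2}$$
Let $\mathcal C$ be the class of modules $E^+$ with $E$ an injective left $A$-module. For finitely generated left $A$-modules $W$, there is a natural isomorphism
$$E^+\otimes_AW\cong\operatorname{Hom}_A(W,E)^+.$$
It has three consequences for $C\in\mathcal C$:

- $C$ is flat;
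- $C\otimes_AI$ is a character module over $A$;
- each $H_i(C_R)=C\otimes_AH_iR$ is a character module over $B$.

If $Z\in D_{\ge1}$ has only character modules as homology, then $\operatorname{Hom}(\mathcal F,Z)=0$. Indeed, $Z$ is a finite extension of $\tau_{\ge q+1}Z$ and the objects $H_i(Z)[i]$ for $1\le i\le q$, so (6.1) and (6.2) apply. Use this for $C_R[j]$, for $\tau_{\ge1}C_R$ and for $(\tau_{\ge1}C_R)[1]$. For $F\in\mathcal F$ we obtain
$$\operatorname{Hom}(F,C_R[j])=0\quad(j>0),\qquad \operatorname{Hom}(F,C_R)=\operatorname{Hom}_B(H_0F,C\otimes_AB).\tag{6.3}$$

For $C,C'\in\mathcal C$, every morphism $C_R\to C'_R$ is induced by an $A$-linear map $C\to C'$. By (6.3), such a morphism is determined by a map $C\to C'\otimes_AB$. This map lifts to $C'$ because $\operatorname{Ext}^1_A(C,C'\otimes_AI)=0$. (Compare [P, Lemma 10.2] for commutative rings.)

### Step 2. A coresolution

Let $F\in\mathcal F$. The left $B$-module $J=(H_0F)^+$ is injective. Embed it in an injective left $A$-module $E$, and put $C=E^+$. Then $J$ is a summand of $\operatorname{Hom}_A(B,E)$, so $(H_0F)^{++}$ is a summand of $C\otimes_AB$.

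The evaluation map therefore gives a pure embedding $H_0F\to C\otimes_AB$, whose cokernel is flat. Lift it to $F\to C_R$ by (6.3). The cone lies in $\mathcal F$ by (F3). Repeating gives triangles
$$F^i\xrightarrow{a_i}C^i_R\xrightarrow{b_i}F^{i+1}\to,\qquad F^0=F,\quad F^i\in\mathcal F,\quad C^i\in\mathcal C.$$
By (6.3) and (6.1),
$$\operatorname{Hom}(F^{q+1},F^q[1])\cong\operatorname{Hom}(F^{q+1},F^0[q+1])=0.$$
Thus $a_q$ has a retraction $r$.

By Step 1, the idempotent $a_qr$ is induced by some $u:C^q\to C^q$. Let $T$ be the flat module $\operatorname{colim}(C^q\xrightarrow uC^q\xrightarrow u\cdots)$, with canonical map $c:C^q\to T$. The homology of $T_R$ is the image of the idempotent $H(a_qr)$. Hence $c_Ra_q:F^q\to T_R$ is an isomorphism. The same telescope argument, applied to summands of free modules, shows that $\mathcal P\subset\mathcal F'$.

Let $\mathcal L$ consist of the objects isomorphic to $K_R$, where $K=(K_0\to K_{-1})$ is a complex of flat $A$-modules. Each $a_{i+1}b_i$ is induced from $A$, so its fibre $Y_i$ lies in $\mathcal L$. The octahedral axiom gives triangles
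$$F^{i+2}[-2]\to F^i\to Y_i\to.$$
Also $F^{2m}$ is the fibre of $c_Ra_qb_{2m}$, which is induced from $A$. So $F^{2m}\in\mathcal L$. We conclude that
$$F\in\mathcal L[-2m]*\cdots*\mathcal L[-2]*\mathcal L.\tag{6.4}$$

### Step 3. The case $m=0$

Here $F\cong K_R$, with $K$ as above. Put $N=H_{-1}K$. Since $N\otimes_AB=H_{-1}F=0$, we have $N=NI$. Choose a surjection $\pi:Q\to N$ with $Q$ free, and a map $\varphi:Q\to QI$ with $\pi\varphi=\pi$. Put
$$T'=\operatorname{colim}(Q\xrightarrow\varphi Q\xrightarrow\varphi\cdots).$$
This module is flat, has projective dimension at most one, and surjects onto $N$. Also $T'\otimes_AB=0$. As $I$ annihilates every $H_iR$, the complex $T'_R$ is acyclic.

Since $\operatorname{Ext}^2_A(T',H_0K)=0$, the surjection $T'\to N$ lifts to a morphism $T'[-1]\to K$ in $D(A)$. Complete it to a triangle $K\to L\to T'\to$. Then $L$ has homology only in degree zero. Moreover, $\operatorname{Tor}^A_i(L,-)$ vanishes on modules for $i>0$, since this holds for $K$ and $T'$. So $L$ is a flat module, and $F\cong K_R\cong L_R\in\mathcal F'$.

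### Step 4. The case $m\ge1$

Write $\mathcal E_r=\mathcal F'*\cdots*\mathcal F'$, with $r$ factors. Free presentations over $A$ give $\mathcal F'\subset\mathcal P*\mathcal F'[1]$. Moving all the factors $\mathcal P$ to the left by (F4), we get $\mathcal E_r\subset\mathcal P*\mathcal E_r[1]$. Also $\mathcal F'*\mathcal P=\mathcal F'$, by (F4) and the inclusion $\mathcal P\subset\mathcal F'$. Hence $\mathcal E_{r+1}\subset\mathcal F'*\mathcal E_r[1]$, and induction gives
$$\mathcal E_{m+1}\subset\mathcal F'*\mathcal F'[1]*\cdots*\mathcal F'[m].\tag{6.5}$$

Let $\mathcal W=\{W\in D_+:\Sigma_{\mathcal P}(W)\subset\mathbb Z_{<0}\}$. This class is closed under extensions, and $\operatorname{Hom}(\mathcal W,D_{\ge0})=0$ by (F2).

We claim that $\mathcal L[-j]\subset\mathcal W*\mathcal F'$ for $j\ge0$. Given $K$, take a bounded below free resolution $Q$ of $K[-j]$ over $A$. Then $H_i(Q\otimes_AN)=0$ for all $i>0$ and all left modules $N$. So $Q_{\ge0}$ resolves a flat module. Inducing the triangle $Q_{\le-1}\to Q\to Q_{\ge0}\to$ to $R$ proves the claim.

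By (6.4), the claim and (F4), there is a triangle $W\to F\to Z\to$ with $W\in\mathcal W$ and $Z\in\mathcal E_{m+1}$. Its first map is zero, so $Z\cong F\oplus W[1]$. Thus $W[1]\in D_{\ge0}$, and (F2) gives $W[1]\in\mathcal P$. By (6.5),
$$F\in\mathcal F'*\mathcal F'[1]*\cdots*\mathcal F'[m]*\mathcal P[1].$$
Finally, use (F4) to move $\mathcal P[1]$ to the left and absorb it into $\mathcal F'[1]$. This proves Theorem B(1). ∎

## 7. The cardinality bound

A module is *filtered by* a class if it is the union of a continuous well-ordered chain of submodules, starting at zero, whose successive quotients lie in that class. Let $\mathcal S_j$ be the class of $B$-modules filtered by flat modules with at most $\aleph_j$ generators and relations. Its members are flat.

We use three classical results.

- If $|B|\le\aleph_n$, every flat module is filtered by flat modules of cardinality at most $\aleph_n$, and hence lies in $\mathcal S_n$ [BEE].
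- A module filtered by modules of projective dimension at most one has projective dimension at most one (Auslander's lemma [A]).
- For a submodule $K$ of a free module $P$, the quotient $P/K$ is flat if and only if each finite subset of $K$ is fixed pointwise by some map $P\to K$ (Villamayor's criterion [La, Theorem 4.23]).

**Lemma 7.1.** *If $j\ge1$ and $N\in\mathcal S_j$, there is an exact sequence $0\to K\to P\to N\to0$ with $P$ free and $K\in\mathcal S_{j-1}$.*

*Proof.* First suppose that $N=P/K$ is flat, with $P$ free and $K$ generated by at most $\aleph_j$ elements. Let $\{b\}$ be a basis of $P$, with coordinate functions $c_b$. For each finite $T\subset K$, choose $\theta_T:P\to K$ fixing $T$. We may take it to vanish on all but finitely many basis vectors.

Call $Y\subset K$ *closed* if it contains every nonzero $\theta_T(b)$ for every finite $T\subset Y$. Any subset $Y$ lies in a closed subset of cardinality at most $|Y|+\aleph_0$. Unions of chains of closed subsets are closed.

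For closed $Y$, the module $P/\langle Y\rangle$ is flat by Villamayor's criterion. Moreover, $\langle Y\rangle$ is presented by the generators $Y$ and the relations
$$t=\sum_b\theta_T(b)c_b(t)\qquad(t\in T\subset Y,\ T\text{ finite}).$$
Indeed, suppose $\sum_{t\in T}t\beta_t=0$ in $P$. These relations reduce the corresponding formal sum to $\sum_b\theta_T(b)c_b(\sum_tt\beta_t)=0$.

Thus $K$ is the union of a continuous chain of $\aleph_{j-1}$-presented submodules $K_\alpha$ with every $P/K_\alpha$ flat. Each $K_{\alpha+1}/K_\alpha$ is $\aleph_{j-1}$-presented. It is also flat, being the kernel of a surjection between flat modules. Hence $K\in\mathcal S_{j-1}$.

In general, let $(N_\alpha)$ be a filtration of $N$ as in the definition of $\mathcal S_j$. Choose presentations $P_\alpha\to N_{\alpha+1}/N_\alpha$ as above, and lift them to $N_{\alpha+1}$. The kernel of $\bigoplus P_\alpha\to N$ is filtered by the kernels of the chosen presentations, so it lies in $\mathcal S_{j-1}$. ∎

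**Lemma 7.2.** *If $F\in\mathcal F$ and $H_0F\in\mathcal S_0$, then $F\in\mathcal F'$.*

*Proof.* A countably presented flat $B$-module $N$ is the colimit of a sequence of finite free modules, by Lazard's theorem. Lift the transition matrices to $A$. The colimit $N'$ of the lifted sequence is flat, satisfies $\operatorname{pd}_AN'\le1$, and has $N'\otimes_AB=N$.

Let $(N_\alpha)$ be a filtration of $H_0F$ with countably presented flat quotients. We construct a continuous chain of flat $A$-modules $L_\alpha$, with compatible maps $L_\alpha\to N_\alpha$ inducing isomorphisms $L_\alpha\otimes_AB\cong N_\alpha$. At limit ordinals, take unions.

At a successor ordinal, lift $N=N_{\alpha+1}/N_\alpha$ to $N'$ as above. Pulling the extension back along $N'\to N$ gives a class in $\operatorname{Ext}^1_A(N',N_\alpha)$. Since $\operatorname{pd}_AN'\le1$ and $L_\alpha\to N_\alpha$ is surjective, this class lifts to $\operatorname{Ext}^1_A(N',L_\alpha)$. We obtain an exact sequence
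$$0\to L_\alpha\to L_{\alpha+1}\to N'\to0$$
mapping to the original extension. It remains exact after tensoring with $B$, because $N'$ is flat. The five lemma gives $L_{\alpha+1}\otimes_AB\cong N_{\alpha+1}$.

The union $L$ is flat, has $L\otimes_AB\cong H_0F$, and satisfies $\operatorname{pd}_AL\le1$ by Auslander's lemma. Consequently $\operatorname{Hom}_{D(A)}(L,(\tau_{\ge1}F)[1])=0$. So $L\to H_0F$ lifts to $L\to F$ in $D(A)$. The adjoint map $L_R\to F$ is bijective on $H_0$, and is an isomorphism by (F3). ∎

**Proof of Theorem B(3).** Let $F\in\mathcal F$, so that $H_0F\in\mathcal S_n$. If $n=0$, apply Lemma 7.2.

If $n\ge1$, lift the presentation in Lemma 7.1 to a map $R^{(\lambda)}\to F$. By (F3), its fibre lies in $\mathcal F$, and the $H_0$ of that fibre lies in $\mathcal S_{n-1}$. After $n$ such steps, Lemma 7.2 applies. Hence
$$F\in\mathcal F'*\mathcal F'[1]*\cdots*\mathcal F'[n].$$
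Now use (2.1). ∎

Modules in $\mathcal S_0$ have projective dimension at most one. So Lemma 7.1 also recovers the classical bound $p(B)\le n+1$ used in the introduction.
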